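\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{fact}[subsection]{Fact}
\theoremstyle{definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{problem}[subsection]{Problem}

\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Gg}{\mathbb{G}}
\newcommand{\tZ}{\widetilde{\mathbb{Z}}}
\newcommand{\tQ}{\widetilde{\mathbb{Q}}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
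\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\two}{\mathbf{2}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}\quad}

\title{Imaginaries, ideals and the ring of algebraic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the imaginary sorts of a Boolean-valued model from those of its stalks, for an arbitrary Boolean algebra enriched with an arbitrary family of ideals (Theorem~\ref{main}). This covers all reduced products, and removes the hypotheses on the Boolean algebra from three theorems of Derakhshan and Hrushovski. The statement fails if additive subgroups are allowed in place of ideals (Proposition~\ref{parity}). We then solve their problem of finding the imaginary sorts of the ring of all algebraic integers (Theorem~\ref{algint}). Both proofs attach to a definable set a canonical finite partition of a space of points.
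\end{abstract}

\maketitle

\section{Introduction}

\subsection{Products and Boolean-valued models}
The theorem of Feferman and Vaught \cite{FV} splits a formula about a product $\prod_{i\in I}M_i$ into formulas about the factors and one formula about the Boolean algebra $\mathrm{P}(I)$. It holds for every Boolean-valued model, whatever its Boolean algebra $B$ and whatever further structure $B$ carries. Most often this structure consists of ideals. Weak and restricted products, such as the adele ring, come from the ideal of finite sets. The algebra $\mathrm{P}(I)/J$ of a reduced product may have many definable ideals even when none is named.

Derakhshan and Hrushovski \cite{DH} proved a counterpart for imaginaries in three cases: $B$ atomic, $B$ atomless, and $B$ atomic with one ideal $J$ such that $B/J$ is atomless. We prove it for all Boolean algebras and all families of ideals. We also treat the ring $\tZ$ of algebraic integers, which is only partly Boolean-valued: the truth of a statement about valuations varies with the prime, while that of a statement about the field does not.

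\subsection{Imaginaries}
A structure has \emph{weak elimination of imaginaries} (weak EI) to a family $\mathcal G$ of imaginary sorts if every imaginary $e$, in every elementary extension, is definable over $\acl(e)\cap\mathcal G$. Equivalently, $e$ is interdefinable with a finite set of tuples from $\mathcal G$. Thus $\mathcal G$, together with the sorts of finite sets of tuples from $\mathcal G$, is a basis for the imaginaries.

Let $T$ be any theory. For convenience we give it a sort $\two$ of two named elements, whose Boolean-valued interpretation is $B$ itself. Let $M$ be a Boolean-valued model of $T$, and write $[\phi]\in B$ for truth values. Given a $0$-definable equivalence relation $E$ of $T$ on a finite product $D$ of sorts, and an ideal $J$ of $B$, define
\[ x\,E^J\,y \iff [\neg\, xEy]\in J. \]

\begin{thmA}
Let $B$ be arbitrary, and let $\CB$ be its expansion by any family of ideals. Then $(M,\CB)$ has weak EI to the sorts $D/E^J$, where $J$ ranges over the $0$-definable ideals of $\CB$.
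\end{thmA}

This is Theorem~\ref{main}. It contains Theorems 3.1, 4.1 and 5.1 of \cite{DH} (Remark~\ref{recover}), and the proof does not use them. One might hope to allow any expansion of $B$, after adding its imaginaries to the list. Proposition~\ref{parity} shows that this fails already for the predicate ``finite of even cardinality''.

A \emph{lattice} in $\tQ^n$ is a module $g\tZ^n$ with $g\in GL_n(\tQ)$. Let $\bS_n$ be the set of lattices. Let $\bT_n$ be the set of triples $(\Lambda,\fr,u)$, where $\Lambda\in\bS_n$, $\fr$ is the radical of a nonzero principal ideal of $\tZ$, and $u\in\Lambda/\fr\Lambda$.

\begin{thmB}
The ring $\tZ$ has weak EI to its fraction field and the sorts $\bS_n$, $\bT_n$ ($n\geq1$).
\end{thmB}

This is Theorem~\ref{algint}. It answers the first half of the problem that closes \cite{DH}. The second half asks for a version of the atomless theorem in which the formulas of a sublanguage keep classical truth values. Proposition~\ref{relative} is such a version for valued fields over fields; we do not treat general sublanguages.

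Imaginaries of pure Boolean algebras were studied by Truss \cite{Tr} and by Newelski and Wencel \cite{NW}. Wencel determined which Boolean algebras have weak EI \cite{W1}, and later found a basis of imaginary sorts for each infinite one \cite{W2}. Stonestrom \cite{St} proved weak EI for $(\Nn,\cdot)$. For one valuation on an algebraically closed field the imaginaries were found by Haskell, Hrushovski and Macpherson \cite{HHM}, and Theorem B rests on their result. Fields with finitely many independent valuations are treated in \cite{MR} and \cite{GL}.

We borrow two ideas from \cite[\S\S3--4]{DH}. One is to identify two elements of a factor when the given definable set cannot tell them apart. The other is to pass from $M$ to a product of its stalks. In place of the liaison groups and descriptive set theory used there, we compare different factors by exchanging their values (\S\ref{counting}). To apply this, we show that every formula of $\CB$ just counts points in finitely many subsets of the Stone space (\S\ref{prelim}). That step is close to Touraille's analysis \cite{To} of Boolean algebras with ideals. For $\tZ$, the points are valuations of a function field. The description of types that we need (Lemma~\ref{embed}) is a form of the results of van den Dries \cite{vdD} and of Prestel and Schmid \cite{PS}; we derive it from Rumely's theorem \cite{Ru}.

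\section{Preliminaries}\label{prelim}

``Definable'' allows parameters, and $\acl$, $\dcl$ include imaginaries. Unless stated otherwise, models are sufficiently saturated and homogeneous. So $c\in\acl(e)$ exactly when $c$ has a finite orbit under the automorphisms fixing $e$, and similarly for $\dcl$.

\subsection{Boolean-valued models}
Let $T$ be a possibly incomplete theory in a many-sorted language $L$, with a sort $\two=\{0,1\}$. A \emph{Boolean-valued model} $M$ of $T$ consists of a Boolean algebra $B$, a nonempty set for each sort, and a $B$-valued function $[\phi]$ for each $L$-formula $\phi$. We identify $B$ with the algebra of clopen subsets of its Stone space $X$, and require:
\begin{enumerate}
\item For $p\in X$, the quotient of $M$ by the relation $p\in[x=y]$ is a model $M_p$ of $T$. Writing $x(p)$ for the image of $x$, we have $p\in[\phi(x)]$ iff $M_p\models\phi(x(p))$.
\item Given a partition of unity $b_1,\dots,b_r$ and elements $x_1,\dots,x_r$ of one sort, there is a unique $x$ with $b_l\leq[x=x_l]$ for all $l$.
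\end{enumerate}
These are the models of the theory $T^{boole}$ of \cite[\S2]{DH}. Products and reduced products of models of $T$ are examples. We identify $\two(M)$ with $B$.

Fix an expansion $\CB$ of $B$ by predicates for any family of ideals, and regard it as part of $M$. We use the Feferman--Vaught theorem in the following form; parameters from $B$ are absorbed by the sort $\two$.

\begin{fact}[{\cite{FV}; \cite[Theorem 2.3]{DH}}]\label{FV}
Let $D$ be a finite product of sorts. Every definable $Z\subset D(M)$ has the form
\[ Z=\{x:\ \CB\models\beta([\phi_1(x,a)],\dots,[\phi_k(x,a)])\}, \]
where $a$ is a tuple from $M$, $\beta$ is a formula of $\CB$ without parameters, and the $L$-formulas $\phi_1,\dots,\phi_k$ are mutually exclusive and exhaustive.
\end{fact}

\subsection{Formulas of $\CB$ as measures}
The next two lemmas put $\beta$ in a normal form. The first is standard.

\begin{lem}\label{measure}
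Let $\beta(u_1,\dots,u_k)$ be a formula of $\CB$. There are a finite commutative monoid $\Sigma$, an integer $N\geq1$ with $(N+1)m=Nm$ for all $m\in\Sigma$, and a map $\mu:B\to\Sigma$ with $0$-definable fibres, such that:
\begin{enumerate}
\item $\mu(0)=0$, and $\mu(b\cup b')=\mu(b)+\mu(b')$ for disjoint $b,b'$;
\item for a partition of unity $b_1,\dots,b_k$, with zero parts allowed, the truth of $\beta(b_1,\dots,b_k)$ depends only on $(\mu(b_1),\dots,\mu(b_k))$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\beta$ using $\leq,0,1$ and finitely many ideals, and let $n$ be its quantifier rank. Let $\equiv_n$ denote agreement on sentences of rank at most $n$. Playing Ehrenfeucht--Fra\"iss\'e games coordinatewise shows that $\equiv_n$ is compatible with direct products. Let $\Sigma$ be the finite monoid of $\equiv_n$-classes of Boolean algebras with ideals in this signature, under direct product.

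Let $\CB_b$ be the algebra of elements below $b$, with the traces of the ideals, and let $\mu(b)$ be its class. For disjoint $b,b'$ we have $\CB_{b\cup b'}\cong\CB_b\times\CB_{b'}$, because an element lies in an ideal iff both its components do. This gives (1). It also gives (2), since under $\CB\cong\prod_j\CB_{b_j}$ each $b_j$ has all its coordinates equal to $0$ or $1$.

It remains to find $N$ with $A^N\equiv_nA^{N+1}$ for all $A$. We do this for every finite signature of relations and constants, by induction on $n$. For $n=0$ take $N=1$. Suppose $N_0$ works for $n$ with one more constant, and that there are $t$ classes of $\equiv_n$ in that signature. Take $N>tN_0$. An element $(a_i)$ of $A^N$ or $A^{N+1}$ has more than $N_0$ coordinates for which $(A,a_i)$ lies in one and the same class. Repeating or deleting one of these gives an $\equiv_n$-equivalent element of the other power. Hence $A^N\equiv_{n+1}A^{N+1}$.
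\end{proof}

Write $m\leq m'$ if $m'=m+u$ for some $u\in\Sigma$. This is a partial order: if also $m=m'+u'$, then $m=m+N(u+u')$, and the right side is unchanged by adding $u$. The map $\mu$ is monotone.

\begin{lem}\label{points}
There are pairwise disjoint sets $X_m\subset X$ $(m\in\Sigma)$, invariant under $\Aut(\CB)$, such that:
\begin{enumerate}
\item the ideal $J_m=\{b:b\cap X_m=\emptyset\}$ is $0$-definable in $\CB$;
\item if $p\in X_m$, then $\mu(b)=m$ for all sufficiently small $b\ni p$;
\item $\mu(b)=\sum_{m}\min(N,|b\cap X_m|)\,m$ for all $b\in B$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $b$ \emph{$m$-prime} if $\mu(b)=m\neq0$ and $\{c\leq b:\mu(c)<m\}$ is closed under finite unions. This set is then a proper ideal of $\CB_b$, and every $c\leq b$ outside it is again $m$-prime. Let $X_m$ consist of the points all of whose sufficiently small clopen neighbourhoods are $m$-prime. Then (2) holds, and the $X_m$ are disjoint and invariant.

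If $b$ is $m$-prime, an ultrafilter containing $b$ and avoiding the above ideal belongs to $X_m$. So an arbitrary $b$ meets $X_m$ iff some $c\leq b$ is $m$-prime. This proves (1).

Let $\nu(b)$ be the right side of (3). It is additive, since $(N+1)m=Nm$. Choosing disjoint small neighbourhoods, inside $b$, of $\min(N,|b\cap X_m|)$ points of each $X_m$, we get $\nu(b)\leq\mu(b)$. We prove the reverse inequality by induction on $m=\mu(b)$. It is clear if $m=0$. If $b$ is $m$-prime, then $b$ meets $X_m$, so $\nu(b)\geq m$. Otherwise there are $c,c'\leq b$ with $\mu(c),\mu(c')<m=\mu(c\cup c')$, and we may take them disjoint. By induction, $m=\nu(c)+\nu(c')\leq\nu(b)$.
\end{proof}

\section{Counting in infinite products}\label{counting}

This section is purely combinatorial. Let $(D_p)_{p\in I}$ be disjoint nonempty sets, with union $\CD$. Let $\CA\subset\prod_{p\in I}D_p$ be closed under changing finitely many coordinates, and let $\CZ\subset\CA$. For $\xi,\eta\in\CA$, write $\xi\equiv\eta$ if both or neither lie in $\CZ$. For $P\subset\CD$, let $\#(\xi,P)\in\Nn\cup\{\infty\}$ be the number of $p$ with $\xi(p)\in P$.

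Assume there are an integer $N\geq1$ and a colouring $\chi$ of $\CD$ by finitely many colours such that membership of $\xi$ in $\CZ$ depends only on the \emph{truncated counts}
\[ \min\bigl(N,\#(\xi,\chi^{-1}(u))\bigr),\qquad u\text{ a colour}. \]
For a set $U$ of colours, put $I_U=\{p:\chi(D_p)=U\}$. Our aim is to replace $\chi$ by something canonical.

\begin{prop}\label{canonical}
There is a finite partition $\CP$ of $\CD$, determined by $(D_p)$, $\CA$ and $\CZ$ alone, such that:
\begin{enumerate}
\item elements of $D_p$ and $D_q$ of the same colour lie in the same part, provided that $p=q$ or that $p,q$ lie in the same infinite $I_U$;
\item if $\#(\xi,P)=\#(\eta,P)$ for all $P\in\CP$, then $\xi\equiv\eta$.
\end{enumerate}
\end{prop}

\subsection{Swaps}
For $\alpha,\alpha'\in D_p$, write $\alpha\sim\alpha'$ if changing the value at $p$ from $\alpha$ to $\alpha'$ never affects membership in $\CZ$. Elements of $D_p$ of the same colour are equivalent, so $F_p=D_p/{\sim}$ is finite. When changing finitely many coordinates, we need only specify the new values in the $F_p$.

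For $p\neq q$, a bijection $g:F_p\to F_q$ is a \emph{swap} if the operation
\[ \theta_g:(\alpha,\gamma)\mapsto(g^{-1}\gamma,g\alpha) \]
on the coordinates $p,q$ never affects membership in $\CZ$. The inverse of a swap is a swap. If $g:F_p\to F_q$ and $f:F_q\to F_r$ are swaps and $p\neq r$, then $fg$ is a swap, since $\theta_{fg}=\theta_g\theta_f\theta_g$. So $I$ is partitioned into \emph{blocks}: two distinct indices lie in the same block iff there is a swap between them.

Suppose $p\neq q$ lie in the same $I_U$. Exchanging the colours at $p$ and $q$ preserves all counts. A change of value at $q$ can be carried out, up to colour, by exchanging, making the corresponding change at $p$, and exchanging back. Hence matching equal colours gives a well-defined bijection $F_p\to F_q$, and it is a swap. In particular there are only finitely many blocks.

\begin{lem}\label{unique}
If $p\neq q$ lie in an infinite block, the swap $F_p\to F_q$ is unique.
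\end{lem}

\begin{proof}
Let $g,g'$ be two swaps, and put $h=g^{-1}g'$. Let $r\neq p,q$ lie in the block, and choose a swap $f:F_p\to F_r$. Then $fh=(fg^{-1})g'$ is also a swap. So membership in $\CZ$ is unaffected by the operation
\[ \theta_f\theta_{fh}:(\alpha,\gamma)\mapsto(h\alpha,\ fh^{-1}f^{-1}\gamma) \]
on the coordinates $p,r$.

Fix $\xi\in\CA$. For each such $r$, choose $\xi'(r)\in D_r$ representing $fh^{-1}f^{-1}\xi(r)$. Choose distinct $r_1,r_2,\dots$ along which the pair of colours of $\xi(r)$ and $\xi'(r)$ is constant. Let $\xi_n[\alpha]$ be obtained from $\xi$ by putting $\alpha$ at $p$ and the values of $\xi'$ at $r_1,\dots,r_n$. We have shown that $\xi_n[\alpha]\equiv\xi_{n+1}[h\alpha]$. Also $\xi_N[\alpha]\equiv\xi_{N+1}[\alpha]$ for every $\alpha$, because the truncated counts agree. Therefore
\[ \xi_0[h\alpha]\equiv\xi_N[h^{N+1}\alpha]\equiv\xi_{N+1}[h^{N+1}\alpha]\equiv\xi_0[\alpha]. \]
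As $\xi$ was arbitrary, $h\alpha=\alpha$ in $F_p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{canonical}]
By a \emph{cell} we mean an infinite block, or a single index of a finite block. There are finitely many cells. By Lemma~\ref{unique}, the swaps identify the sets $F_p$ of one cell with each other coherently. Put two elements of $\CD$ in the same part of $\CP$ if they lie over the same cell and their $\sim$-classes are so identified. The colouring is not used in this definition. The partition is finite, and (1) holds because matching colours is a swap.

For (2), note that within a cell we may permute finitely many terms of the sequence of parts visited by $\xi$, without affecting membership in $\CZ$. Let $\xi,\eta$ be as in (2). Call a part \emph{frequent} if they visit it infinitely often, and let $\CD'$ be the union of the frequent parts. Call a colour \emph{abundant} if it occurs in $\CD'\cap D_p$ for infinitely many $p$.

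Let $I_0$ be the finite set of $p$ such that $\xi(p)\notin\CD'$, or $\eta(p)\notin\CD'$, or some colour in $\CD'\cap D_p$ is not abundant. Extend $\xi|I_0$ to a function $\zeta$ on a finite set $I_1\supset I_0$, with the new values in $\CD'$, so that $\zeta$ takes each abundant colour at least $N$ times.

Now $\zeta$ visits each non-frequent part exactly as often as $\xi$ does, and $\xi$ visits each frequent part infinitely often. So by finite permutations within cells we can change $\xi$ into some $\xi'\equiv\xi$ that equals $\zeta$ on $I_1$ and takes values in $\CD'$ elsewhere. All values of $\xi'$ outside $I_1$ then have abundant colours. Hence $\xi'$ has the same truncated counts as $\zeta$. The same argument gives $\eta'\equiv\eta$ with these truncated counts. Thus $\xi\equiv\xi'\equiv\eta'\equiv\eta$.
\end{proof}

\section{Imaginaries with arbitrary ideals}

\begin{thm}\label{main}
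Let $M$ be a Boolean-valued model of a theory $T$, and let $\CB$ be an expansion of its Boolean algebra by ideals. Then $M$ has weak EI to the sorts $D/E^J$, where $E$ is a $0$-definable equivalence relation of $T$ on a finite product $D$ of sorts, and $J$ is a $0$-definable ideal of $\CB$.
\end{thm}

Every imaginary is the code $e$ of a definable set $Z\subset D(M)$, for some $D$. Present $Z$ as in Fact~\ref{FV}, and apply Lemmas~\ref{measure} and~\ref{points} to $\beta$. Choose $\Theta\subset\Sigma^k$ so that a partition of unity satisfies $\beta$ iff its tuple of measures lies in $\Theta$.

\subsection{Definition of $\CZ$}
Let $I=\bigcup_mX_m$ and $D_p=D(M_p)$. Let $\CA$ be the set of $\xi\in\prod_{p\in I}D_p$ that agree with some $x\in D(M)$ at all but finitely many $p$. The group $\Aut(M)$ acts on $I$, on $\CD=\coprod_{p\in I}D_p$ and on $\CA$. For $A\subset I$ put
\[ \nu(A)=\sum_m\min(N,|A\cap X_m|)\,m. \]
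Then $\nu$ is additive and $\mu(b)=\nu(b\cap I)$. For $\xi\in\CA$ put
\[ \nu_i(\xi)=\nu\{p\in I:M_p\models\phi_i(\xi(p),a(p))\}, \]
and let $\CZ=\{\xi\in\CA:(\nu_1(\xi),\dots,\nu_k(\xi))\in\Theta\}$. For $x\in D(M)$, we have $x\in Z$ iff $(x(p))_{p\in I}\in\CZ$.

\begin{lem}\label{invariant}
$\CZ$ is invariant under $\Aut(M/e)$.
\end{lem}

\begin{proof}
Let $\xi$ agree with $x\in D(M)$ off a finite set $I_0$. For $p\in I_0$, choose $x_p\in D(M)$ with $x_p(p)=\xi(p)$. Given disjoint clopen neighbourhoods $U_p$ of these points, let $x_U$ be equal to $x_p$ on each $U_p$ and to $x$ elsewhere.

Put $A_i=[\phi_i(x,a)]\cap I$. If the $U_p$ are small enough, then:
\begin{itemize}
\item each $U_p$ lies in a single $[\phi_i(x_p,a)]$;
\item $\mu(U_p)=\nu(\{p\})$, by Lemma~\ref{points}(2);
\item $\nu(A_i\setminus\bigcup_pU_p)=\nu(A_i\setminus I_0)$, since the right side is witnessed by finitely many points, which the $U_p$ can avoid.
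\end{itemize}
By additivity, $\mu([\phi_i(x_U,a)])=\nu_i(\xi)$ for all $i$. So $\xi\in\CZ$ iff $x_U\in Z$ for all sufficiently small $U_p$. This description is preserved by every automorphism that preserves $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Give $\alpha\in D_p$ the colour $(m,i)$ if $p\in X_m$ and $M_p\models\phi_i(\alpha,a(p))$. Membership in $\CZ$ depends only on the truncated counts. Let $\CP$ be the partition given by Proposition~\ref{canonical}. By Lemma~\ref{invariant}, $\Aut(M/e)$ permutes its parts.

Fix $P\in\CP$ and $m\in\Sigma$, and let $P_m$ be the portion of $P$ lying over $X_m$. We code $P_m$. By Proposition~\ref{canonical}(1), for $p\in X_m$ the set $P\cap D_p$ is defined by $\bigvee_{i\in s(p)}\phi_i(x,a(p))$ for some $s(p)\subset\{1,\dots,k\}$, and $s$ can be chosen constant on each infinite $I_U\subset X_m$.

Each such $I_U$, finite or not, is the intersection of $X_m$ with a Boolean combination of the sets $[\exists x\,\phi_i(x,a)]$. In particular, each point of a finite $I_U$ is isolated in $X_m$. So $s$ extends to a locally constant function on $X$. That is, there is $u\in\two(M)^k$ with $s(p)=\{i:u_i(p)=1\}$ for $p\in X_m$. Put $c=(a,u)$ and
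\[ \psi(x,c)=\bigvee_i\bigl(u_i=1\wedge\phi_i(x,a)\bigr). \]
Then $P_m$ is the union over $p\in X_m$ of the sets $\psi(M_p,c(p))$.

Let $zEz'$ be the equivalence relation $\forall x\,(\psi(x,z)\leftrightarrow\psi(x,z'))$, and let $e_{P,m}$ be the class of $c$ modulo $E^{J_m}$. For $\sigma\in\Aut(M)$, the set $\sigma P_m$ is defined in the same way from $\sigma c$. Thus
\[ \sigma P_m=P_m\iff[\neg\,cE\sigma c]\cap X_m=\emptyset\iff\sigma e_{P,m}=e_{P,m}. \]
It follows that $e_{P,m}$ has a finite orbit under $\Aut(M/e)$, so $e_{P,m}\in\acl(e)$.

Conversely, suppose $\sigma$ fixes all the $e_{P,m}$. Then it fixes each $P\in\CP$. So for $x\in D(M)$, the sections $x$ and $\sigma x$ visit each part equally often. By Proposition~\ref{canonical}(2), $\sigma Z=Z$. Hence $e$ is definable over the $e_{P,m}$.
\end{proof}

For a sort $S$, write $S/J$ for the quotient of $S(M)$ by the relation $[x\neq y]\in J$.

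\begin{cor}\label{corEI}
Suppose every $0$-definable equivalence relation of $T$ is the kernel of a $0$-definable map into a product of sorts. Then $M$ has weak EI to the sorts $S/J$, for $J$ a $0$-definable ideal of $\CB$.
\end{cor}

\begin{proof}
A map $D\to\prod_lS_l$ with kernel $E$ induces a $0$-definable injection $D/E^J\to\prod_lS_l/J$.
\end{proof}

\begin{rem}\label{recover}
The hypothesis of Corollary~\ref{corEI} holds if $T$ has EI and each sort has a $0$-definable element, as assumed in \cite{DH}. In an atomic or atomless algebra the only $0$-definable ideals are $0$ and $B$. If $B$ is atomic and $B/J$ is atomless, those of $(B,J)$ are $0$, $J$ and $B$. Both facts follow from the quantifier eliminations recalled in \cite[\S2]{DH}. So we recover the three theorems of that paper.

Theorem~\ref{main} also applies to a reduced product by any filter. It applies to $\prod_p\mathbb{Q}_p$ with several ideals at once, for instance the finite sets of primes, the sets with $\sum1/p<\infty$, and the sets of density zero. The word ``weak'' cannot be dropped: for $0<b<1$ in an atomless algebra, only $0$ and $1$ are definable in $B$ over the pair $\{b,1-b\}$.
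\end{rem}

An ideal is in particular a subgroup of $B$ under symmetric difference. The theorem does not extend to subgroups, even to the following one from \cite{DM}.

\begin{prop}\label{parity}
Let $M=\Omega^{\Nn}$, where $\Omega$ is a two-element set with no structure. Let $\CB=(\mathrm{P}(\Nn),H)$, where $H$ is the set of finite sets of even cardinality. Then $M$ does not have weak EI to the sorts of $\CB^{eq}$ together with all the $D/E^J$.
\end{prop}

\begin{proof}
We work in $M$ itself. Let $e$ be a class of the equivalence relation $[x\neq y]\in H$ on $\Omega^{\Nn}$. For $s\subset\Nn$, let $g_s$ be the automorphism that exchanges the two elements of $\Omega$ at the coordinates in $s$. It fixes $\CB^{eq}$ pointwise. Let $G=\{g_s:s\text{ finite}\}$. The stabilizer of $e$ in $G$ is $\{g_s:s\in H\}$, of index two.

Suppose $e\in\dcl(c)$, where $c\in\acl(e)$ is a finite tuple from the listed sorts. Then the stabilizer of $c$ in $G$ has finite index, so it contains some $g_s$ with $s\neq\emptyset$. Now $g_s$ fixes the $E^J$-class of a tuple $d$ iff $s\cap[\neg\,dE(g_{\Nn}d)]\in J$. This condition passes to subsets of $s$. So some $g_{\{i\}}$ fixes $c$. But $g_{\{i\}}$ moves $e$, a contradiction.
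\end{proof}

\section{Imaginaries of the algebraic integers}

For $a\in\tZ\setminus\{0\}$, the radical $\rad(a)$ of $a\tZ$ is an intersection of maximal ideals. So it is the set of $r$ such that $1+rs$ is invertible modulo $a$ for every $s$. This description is first-order, so the $\bT_n$, like the $\bS_n$, are imaginary sorts.

\begin{thm}\label{algint}
The ring $\tZ$ has weak EI to its fraction field $K$ and the sorts $\bS_n,\bT_n$ $(n\geq1)$.
\end{thm}

Write ACVF for the theory of algebraically closed nontrivially valued fields of characteristic zero, in the language of rings with the relation $v(x)\leq v(y)$. Let $\Oo$ be the valuation ring and $\Mm$ its maximal ideal. We use the following results.

\begin{fact}\label{facts}
\begin{enumerate}
\item (Robinson; see \cite{HHM}.) ACVF eliminates quantifiers.
\item \cite{HHM} Each completion of ACVF eliminates imaginaries to the field, the sorts $\mathsf S_n$ of lattices $g\Oo^n$ with $g\in GL_n$, and the sorts $\mathsf T_n=\coprod_{\Lambda\in\mathsf S_n}\Lambda/\Mm\Lambda$.
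\item \cite{Ru} Let $V$ be an irreducible affine variety over $\tQ$. If $V$ has a point with coordinates in $\tZ_\fp$ for each maximal ideal $\fp$ of $\tZ$, then it has a point with coordinates in $\tZ$.
\end{enumerate}
\end{fact}

By (1), we take all formulas of ACVF to be quantifier-free.

\subsection{The Boolean-valued structure}\label{structure}
For such a formula $\phi$ and a tuple $a$ from $\tQ$, let $[\phi(a)]$ be the set of maximal ideals $\fp$ of $\tZ$ with $(\tQ,v_\fp)\models\phi(a)$. These sets form a Boolean algebra $B$. Each is the preimage of a finite or cofinite set of primes of a number field. Since class numbers are finite, each is therefore a \emph{support} $\supp(a)=[v(a)>0]$ with $a\in\tZ\setminus\{0\}$, or the complement of one. The supports form a maximal ideal $B_{fin}$ of $B$. The algebra $B$ is atomless, because every prime splits in some finite extension.

We have $\supp(a)\subset\supp(a')$ iff $a'\in\rad(a)$, and two supports are disjoint iff the elements are coprime. Also $[v(a'/a)<0]=\supp(a)$ for coprime $a,a'$, and every element of $\tQ$ is such a fraction since $\tZ$ is a B\'ezout ring. So $B$ and the maps $[\phi]$ are interpretable in $\tZ$.

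Let $R$ be a sufficiently saturated and homogeneous elementary extension of $\tZ$. From now on $M=(K,B)$ denotes the corresponding structure, and $X$ is the Stone space of $B$. Each $p\in X$ gives a valuation $v_p$ of $K$, with $p\in[\phi(a)]$ iff $(K,v_p)\models\phi(a)$. It is trivial for exactly one point, $\infty=B\setminus B_{fin}$. We have
\[ R=\{x:[v(x)\geq0]=1\},\qquad\rad(a)=\{r\in R:\supp(a)\leq[v(r)>0]\}. \]

\begin{lem}\label{glue}
Let $b_1,\dots,b_r\in B$ be disjoint.
\begin{enumerate}
\item If all $b_l\in B_{fin}$ and $b_l\leq[v(x_l)\geq0]$, there is $x\in R$ with $b_l\leq[v(x-x_l)>0]$ for all $l$.
\item If the $b_l$ cover $X$ and $g_l\in GL_n(K)$, there is $g\in GL_n(K)$ with $b_l\leq[g\Oo^n=g_l\Oo^n]$ for all $l$.
\item If the $b_l$ cover $X$, $V\subset\Gg_m^n$ is closed and irreducible, and $y^l\in V(K)$, there is $y\in V(K)$ with $b_l\leq[v(y_j)=v(y^l_j)]$ for all $j,l$.
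\end{enumerate}
\end{lem}

\begin{proof}
These are first-order schemes, irreducibility being definable in families. So we may work in $\tZ$, where all the data come from a number field $F$. Part (1) is the Chinese remainder theorem. In (2), the prescribed local lattices are standard at almost all primes of $F$. So they are the localizations of a finitely generated $\Oo_F$-submodule of $F^n$, whose span over the B\'ezout ring $\tZ$ is free.

For (3), use (2) in dimension one to find $d\in\Gg_m^n(\tQ)$ with $b_l\leq[v(d_j)=v(y_j^l)]$. Embed $d^{-1}V$ in affine $2n$-space by $y\mapsto(y,y^{-1})$. It has an integral point at every maximal ideal, so Fact~\ref{facts}(3) gives a point whose coordinates are units. Multiply it by $d$.
\end{proof}

\subsection{Types}
For a field $F$, let $\Val(F)$ be the Stone space of its valuations up to equivalence, with the sets $\{w:w(u)\geq0\}$ generating the clopen sets. We view $X$ as a closed subset of $\Val(K)$. Let $F$ be a subfield of $K$ and $F_1$ an extension of $F$. Call $Y\subset\Val(F_1)$ \emph{full over $F$} if it is closed, contains the trivial valuation, and has the same set of restrictions to $F$ as $X$; we write this as $Y|F=X|F$.

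\begin{lem}\label{embed}
Let $F$ be a small algebraically closed subfield of $K$.
\begin{enumerate}
\item If $F_1\supset F$ is small and $Y\subset\Val(F_1)$ is full over $F$, there is an $F$-embedding $\iota:F_1\to K$ with $\iota^*X=Y$.
\item An isomorphism of $F$ onto a subfield $F'$ of $K$ that carries $X|F$ to $X|F'$ is elementary.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a valuation $w$ and a tuple $y$, put $\epsilon_w(y)=\{j:w(y_j)\geq0\}$. Let $u$ be a finite tuple from $F_1^\times$, and let $V\subset\Gg_m^n$ be its locus over $F$. It is absolutely irreducible. By saturation, it suffices to find for each such $u$ a point $y\in V(K)$ with
\[ \{\epsilon_{v_p}(y):p\in X\}=\{\epsilon_w(u):w\in Y\}. \]

By saturation, each fibre of $X\to X|F$ contains a nonempty clopen set, so it is infinite. We can therefore choose $w_p\in Y$ for each $p\in X$ so that $w_p|F=v_p|F$, $w_\infty$ is trivial, and each of the finitely many sets $\epsilon_w(u)$, $w\in Y$, equals some $\epsilon_{w_p}(u)$.

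For each $p$ there is $y^p\in V(K)$ with $\epsilon_{v_p}(y^p)=\epsilon_{w_p}(u)$. For $p=\infty$ any point will do. For $p\neq\infty$, apply quantifier elimination over $F$ to the model $(K,v_p)$ of ACVF and a model extending $(F_1,w_p)$.

The function $q\mapsto\epsilon_{v_q}(y^p)$ is constant near $p$. By compactness there are a partition of unity $b_1,\dots,b_r$ into nonzero parts and points $y^l\in V(K)$ such that $\epsilon_{v_q}(y^l)$ is constant for $q\in b_l$, and these constants are exactly the sets $\epsilon_w(u)$, $w\in Y$. Lemma~\ref{glue}(3) now gives $y$.

(2) Such maps preserve $R$, and by (1) they form a back-and-forth system.
\end{proof}

\subsection{Regular sets}\label{regular}
Let $W$ be a smooth irreducible variety over a model of ACVF. By the implicit function theorem, its nonempty Zariski open subsets are dense in the valuation topology. For a definable $P\subset W$, let $P^\circ$ be the closure of the interior of $P$, in the valuation topology of $W$. We need two properties.
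\begin{enumerate}
\item If $P$ and $Q$ agree on a nonempty Zariski open set, then $P^\circ=Q^\circ$. This holds because such a set is open and dense.
\item If $W$ and $P$ are defined over an algebraically closed subfield, then $P$ and $P^\circ$ agree at all points of $W$ generic over that subfield. Indeed, remove the zeros of those polynomials in the definition of $P$ that do not vanish identically on $W$. On what remains, $P$ is clopen.
\end{enumerate}

For a $0$-definable equivalence relation $E$ of ACVF on $n$-tuples, define $E^\sharp$ on $K^n$ by $cE^\sharp c'\iff[cEc']=1$.

\begin{prop}\label{relative}
$M$ has weak EI to the sorts $K^n/E^\sharp$.
\end{prop}

\begin{proof}
Let $e$ be an imaginary, and let $C$ be the set of elements of these sorts in $\acl(e)$. Put $G=\Aut(M/\acl(e))$ and $k=K\cap\acl(e)\subset C$. The field $k$ is algebraically closed. A $G$-invariant Zariski closed set is defined over $k$, and hence so are its components.

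We show that every $\acl(e)$-definable $Z\subset K^n$ is $C$-definable, by induction on the dimension of its Zariski closure $V$. This suffices, as $e$ is the code of such a set. We may assume $V$ is irreducible. By induction, it is enough to find a $C$-definable $Z'\subset V$ such that $Z\triangle Z'$ is not Zariski dense in $V$.

\step{Step 1: a canonical partition.}
Let $x$ be the generic point of $V$ over $K$, and let $\Omega$ be an algebraic closure of $K(x)$. Let $\CV\subset\Val(\Omega)$ consist of the valuations whose restriction to $K$ lies in $X$. Below, ``full'' refers to subsets of $\CV$ that are full over $K$.

Let $M^*$ be a saturated and homogeneous enough elementary extension of $M$, with field $K^*$ and Stone space $X^*$. Each $K$-embedding $\iota:\Omega\to K^*$ gives a full set $Y_\iota=\iota^*X^*$. By Lemma~\ref{embed}, applied in $M^*$, every full set arises in this way, and $Y_\iota$ determines the type of $\iota(x)$ over $K$. Put
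\[ \CZ=\{Y_\iota:\iota(x)\in Z(M^*)\}. \]
The set $Y_\iota$ is determined by the statements $[\phi(\iota\omega)]\neq0$, for tuples $\omega$ from $\Omega$. By compactness, finitely many of them decide whether $\iota(x)\in Z(M^*)$. So there is a finite clopen partition $\mathcal Q$ of $\CV$ such that membership of a full $Y$ in $\CZ$ depends only on which parts of $\mathcal Q$ it meets.

For $w,w'\in\CV$, define $w\approx w'$ to mean
\[ Y\cup\{w\}\in\CZ\iff Y\cup\{w'\}\in\CZ\qquad\text{for all full }Y. \]
The classes $P_1,\dots,P_s$ of $\approx$ are unions of parts of $\mathcal Q$, hence clopen. Put $\tau(Y)=\{j:Y\cap P_j\neq\emptyset\}$.

We claim that $\tau(Y)$ determines whether $Y\in\CZ$. Suppose $\tau(Y)=\tau(Y')$. Each point of $Y'$ is equivalent to a point of $Y$, so adding it to $Y$ does not affect membership in $\CZ$. After finitely many additions we reach a set that meets the same parts of $\mathcal Q$ as $Y\cup Y'$. Thus $Y\in\CZ$ iff $Y\cup Y'\in\CZ$, and the claim follows by symmetry.

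\step{Step 2: descent to a cover defined over $k$.}
Let $\widehat G$ be the group of automorphisms of $\Omega$ that fix $x$ and induce an element of $G$ on $K$. It maps onto $G$, with kernel $\Gal(\Omega/K(x))$. It preserves $\CZ$. Indeed, if $\hat\sigma$ induces $\sigma$, and $\sigma^*\in\Aut(M^*)$ extends $\sigma$, then $\iota'=\sigma^*\iota\hat\sigma^{-1}$ satisfies $Y_{\iota'}=\hat\sigma Y_\iota$ and $\iota'(x)=\sigma^*\iota(x)$. So $\widehat G$ permutes the $P_j$.

The elements of $\Gal(\Omega/K(x))$ that fix every $P_j$ form an open subgroup, normal in $\widehat G$. Its fixed field $\Omega_0$ is a finite extension of $K(x)$, invariant under $\widehat G$. All extensions to $\Omega$ of a valuation of $\Omega_0$ are conjugate over $\Omega_0$. So the $P_j$ are the preimages of disjoint closed sets covering $\CV|\Omega_0$, and these sets are clopen.

We claim that $\Omega_0=K(x,t)$ for some $t$ algebraic over $k(x)$. Choose a polynomial $f$ over $\mathbb Z$ and a tuple $d$ from $K$ such that $f(x,d,\cdot)$ is nonzero and has a root generating $\Omega_0$ over $K(x)$. Call any tuple $d$ with this property \emph{good}. Since $\Omega_0$ is $\widehat G$-invariant, the whole orbit $Gd$ is good.

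Goodness is witnessed by rational expressions for the root in terms of a fixed generator of $\Omega_0$, and conversely. For each bound on their degrees this is a constructible condition. So the good tuples form a countable union of constructible sets. The orbit $Gd$ is type-definable, so by saturation it lies in one constructible set of good tuples. This set contains a dense open subset of the Zariski closure of $Gd$. That closure is defined over $k$, so its $k$-points are dense. Hence some good tuple lies in $k$, proving the claim.

Put $y=(x,t)$, and let $W$ be the smooth part of the locus of $y$ over $k$. Then $\dim W=\dim V$, and $y$ is generic in $W$ over $K$. So $G$ acts on $\Omega_0=K(y)$ fixing $y$. This action comes from elements of $\widehat G$, so it permutes the $P_j$.

\step{Step 3: coding the parts.}
Each $P_j$ is defined in $\CV$ by a formula $\psi_j(y,c)$, with $c$ a tuple from $K$. We include in $c$ parameters from $k$ for $W$. Let $\psi_j^\circ(y,z)$ be the formula of ACVF obtained by applying the operation of \S\ref{regular} to $\psi_j$, inside the variety given by $z$. Let $zE_jz'$ be the relation $\forall y\,(\psi_j^\circ(y,z)\leftrightarrow\psi_j^\circ(y,z'))$, and let $e_j=c/E_j^\sharp$.

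Suppose $\sigma\in G$ fixes $P_j$. Let $p\in X$, and let $K_p$ be a model of ACVF extending $(K,v_p)$. A point of $W$ generic over $K$, in any elementary extension of $K_p$, induces a valuation of $\Omega_0$ extending $v_p$. So $\psi_j(\cdot,c)$ and $\psi_j(\cdot,\sigma c)$ agree at that point. By compactness they agree on a nonempty Zariski open subset of $W$. By \S\ref{regular}(1), $p\in[cE_j\sigma c]$. As $p$ was arbitrary, $\sigma$ fixes $e_j$. Thus $e_j$ has a finite $G$-orbit, and $e_j\in C$.

Let $Z'$ be the set of $x'\in V$ for which there is $t'$ with $(x',t')\in W$ and
\[ \{j:[\psi_j^\circ(x',t',c)]\neq0\}\in\{\tau(Y):Y\in\CZ\}. \]
It is definable over $k$ and the $e_j$, hence over $C$.

Let $x'\in V(K^*)$ be generic over $K$. There is $t'$ with $(x',t')\in W$. Every such pair is generic in $W$ over $K$, so it equals $\iota(y)$ for some $\iota$. By \S\ref{regular}(2), the set of indices displayed above is $\tau(Y_\iota)$. By Step 1, $x'\in Z'(M^*)$ iff $x'\in Z(M^*)$. So $Z\triangle Z'$ has no point generic over $K$, and by compactness it is not Zariski dense in $V$.
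\end{proof}

\begin{proof}[Proof of Theorem~\ref{algint}]
By Proposition~\ref{relative}, it suffices to treat an imaginary $e=c/E^\sharp$. By Fact~\ref{facts}(2) and compactness, $E$ is the kernel of a $0$-definable map $h$ into a product of the sorts listed there, uniformly in all models of ACVF. (The finitely many cases are combined using $0$-definable dummy values.) Treating the coordinates of $h$ separately, we may assume it maps into a single sort.

For $p\in X$, compute $h(c)$ in a model of ACVF extending $(K,v_p)$. We claim that it has a \emph{representative in $K$}: it is an element of $K$, or a lattice with a basis in $K^n$, or the class of a vector of $K^n$ in such a lattice. For $p\neq\infty$ this is clear, since $(K,v_p)$ is itself a model.

Let $p=\infty$. By quantifier elimination over the trivially valued field $K$, the $K$-definable field elements lie in $K$, the only $K$-definable element of the value group is $0$, and every $K$-definable residue is the residue of an element of $K$. For a $K$-definable lattice, the least valuation of a coordinate of one of its vectors is therefore $0$, and so is the valuation of its determinant. So the lattice is $\Oo^n$. The claim follows.

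A representative at $p$ remains one on a clopen neighbourhood of $p$. So finitely many representatives suffice, on the parts of a partition of unity. Note also that each $b\in B$ is interdefinable with an element of $\bT_1$: one of $b$ and $1-b$ is a support $\supp(a)$, and we take $(R,\rad(a),0)$.

If $h$ maps into the field, then $e$ is interdefinable with the finite set of pairs $(a,[h(c)=a])$ such that $a\in K$ and $[h(c)=a]\neq0$.

If $h$ maps into $\mathsf S_n$, Lemma~\ref{glue}(2) gives $g\in GL_n(K)$ with $[h(c)=g\Oo^n]=1$. The coset $g\,GL_n(R)$ is uniquely determined, so $e$ is interdefinable with $gR^n\in\bS_n$.

If $h$ maps into $\mathsf T_n$, the underlying lattices give $\Lambda=gR^n\in\dcl(e)$ as in the previous case. The vector $u_\infty\in K^n$ representing $h(c)$ at $\infty$ is unique, because $v_\infty$ is trivial. Let $b\in B_{fin}$ be the set of points where $u_\infty$ does not represent $h(c)$. Write $b=\supp(a)$ and $\fr=\rad(a)$. Apply Lemma~\ref{glue}(1) to the coordinates of the local representatives in the basis $g$. This gives $u\in\Lambda$ representing $h(c)$ on $b$, and $u$ is unique modulo $\fr\Lambda$. So $e$ is interdefinable with the pair consisting of $u_\infty\in K^n$ and $(\Lambda,\fr,u+\fr\Lambda)\in\bT_n$.
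\end{proof}

\begin{problem}
Find a basis of imaginary sorts for products whose Boolean algebra carries the congruence predicates of \cite{DM}. By Proposition~\ref{parity}, new sorts are needed. Also, for which pairs of theories, other than valued fields over fields, does the analogue of Proposition~\ref{relative} hold?
\end{problem}

\end{document}
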